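\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathsf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ec}{\eta_{\mathrm c}}
\newcommand{\eb}{\bar\eta}

\begin{document}
\title[Multifractal spectrum for heat equations with jump noise]{Multifractal spectrum for stochastic heat equations with jump noise of index $1+\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multifractal spectrum is determined for arbitrary solutions of nonlinear fractional stochastic heat equations with jump noise of index $1+\beta$, in all dimensions $d<\alpha/\beta$. Where the noise is active, the points of index $\eta$ have codimension $\alpha+d-(1+\beta)(d+\eta)$ in any given regular subset of space-time. The dichotomy known for superprocess densities is shown to hold for all continuous noise coefficients of subcritical growth, which proves a conjecture of Fleischmann, Mytnik, and Wachtel for this class. At critical or faster growth there is no non-trivial solution.
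\end{abstract}
\maketitle

\section{Introduction and statement of results}

Fix $0<\alpha\le2$, $0<\beta<1$ and a dimension $d<\alpha/\beta$. We consider the \emph{stochastic heat equation}
\begin{equation}\label{spde}
\partial_tX_t(x)=\Delta_\alpha X_t(x)+g\bigl(X_{t-}(x)\bigr)\dot L(t,x),\qquad t>0,\ x\in\R^d,
\end{equation}
where $\Delta_\alpha=-(-\Delta)^{\alpha/2}$ and $\dot L$ is a centered stable white noise of index $1+\beta$. If $L$ has no negative jumps and $g(u)=u^{1/(1+\beta)}$, then (\ref{spde}) describes the density of the \emph{$(\alpha,d,\beta)$-superprocess}. The regularity of this density at a fixed time is governed by the numbers
\begin{equation}
\ec:=\frac{\alpha}{1+\beta}-d\qquad\text{and}\qquad\eb:=\frac{\alpha+d}{1+\beta}-d\in(0,\alpha).
\end{equation}
Fleischmann, Mytnik, and Wachtel \cite{FMW10} established a \emph{dichotomy} (see Mytnik and Perkins \cite{MP03} for $\alpha=2$). If $\ec>0$, that is, if $d=1$ and $\alpha>1+\beta$, the density is continuous and its optimal local H\"older index is $\ec$. Otherwise it is unbounded on every open set that it charges. In the continuous case they found in \cite{FMW11} the larger index $\eb\wedge1$ at a given point, and asked for the multifractal spectrum. Mytnik and Wachtel \cite{MW15} then proved that the points of index $\eta\in[\ec,\eb]\setminus\{1\}$ form a set of Hausdorff dimension $(1+\beta)(\eta-\ec)$.

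These proofs use estimates that come from the branching property, and they use the absence of negative jumps. It was \emph{conjectured} in \cite[Conjecture~1.5]{FMW10} that the dichotomy persists, with the same $\ec$, for all $g$ for which (\ref{spde}) has solutions. We know of partial results for $\alpha=2$. Yang and Zhou \cite{YZ17} obtained H\"older continuity of all orders below $\ec$ for a class of H\"older coefficients. Chong, Dalang, and Humeau \cite{CDH19} proved continuity for Lipschitz coefficients, and showed that their range of parameters is sharp for additive noise. We are not aware of a pointwise spectrum for any nonlinear equation of the type (\ref{spde}) outside the branching case.

Our \emph{aim} is to show that the whole multifractal picture is universal. It depends neither on $g$ nor on the stability of the noise, and it extends to higher dimensions and to space-time.

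We first describe the class of equations. Let $\pi(u,\dd r)$ be a Borel kernel from $\R$ to $\R\setminus\{0\}$, the rate of jumps $r\delta_y$ at a site $y$ where the solution has the value $u$. Let $b:\R\to\R$ and $G:\R\to[1,\infty)$ be Borel functions and let $O\subseteq\R$ be open. We assume:
\begin{description}
\item[(A1) (Index at most $1+\beta$)] $|b|\le G$, and $\int(|r|^q\wedge1)\,\pi(u,\dd r)\le C_qG(u)$ for every $q>1+\beta$.
\item[(A2) (Subcritical growth)] $G(u)\le C(1+|u|^m)$ for some $m<1+\alpha/d$.
\item[(A3) (Activity on $O$)] For each compact $K\subset O$ and each $\varepsilon>0$ there are arbitrarily small $\rho>0$ such that $\pi(u,\{|r|\ge\rho\})\ge\rho^{-1-\beta+\varepsilon}$ for all $u\in K$.
\end{description}
Put $w(y):=(1+|y|)^{-d-\alpha}$. A \emph{solution} is an adapted c\`adl\`ag distribution-valued process $\{X_t:t>0\}$ with the following properties. Almost surely, $X_s$ is given for a.e.\ $s$ by a predictable field $X_s(y)$, the function $s\mapsto\langle|X_s|,w\rangle$ is locally integrable on $(0,\infty)$, and $G(X)$ is locally integrable on $(0,\infty)\times\R^d$. For $\phi\in C_c^\infty(\R^d)$ and $0<s<t$,
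\begin{equation}\label{eq}
\begin{split}
\langle X_t-X_s,\phi\rangle={}&\int_s^t\dd v\,\bigl(\langle X_v,\Delta_\alpha\phi\rangle+\langle b(X_v),\phi\rangle\bigr)\\
&+\int_{(s,t]\times\R^d\times\R}\bigl(N-\one_{\{|r|\le1\}}\hat N\bigr)\bigl(\dd(v,y,r)\bigr)\,r\,\phi(y).
\end{split}
\end{equation}
Here $N$ is a point measure with at most one atom at each time, and its compensator is $\hat N=\dd v\,\dd y\,\pi(X_v(y),\dd r)$. No uniqueness, Markov property, moment bound or sign condition is required.

Equation (\ref{spde}), with jumps of either sign, has this form. The kernel $\pi(u,\cdot)$ is the image of the L\'evy measure under multiplication by $g(u)$, and $G=C(1+|g|^{1+\beta})$. Local integrability of $G(X)$ is then just the condition for the stochastic integral to exist. If $g$ is continuous and
\begin{equation}\label{growth}
|g(u)|\le C(1+|u|^\gamma)\quad\text{for some}\quad\gamma<\gamma_{\mathrm c}:=\frac{1+\alpha/d}{1+\beta},
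\end{equation}
then (A1)--(A3) hold with $O=\{g\ne0\}$. For $\alpha=2$ and $g(u)=u^\gamma$ this is the range in which Mytnik \cite{Myt02} constructed solutions. The assumptions also hold if $\dot L$ is replaced by any pure jump L\'evy noise with Blumenthal--Getoor index $1+\beta$; take $G=C(1+|g|^q)$ with $q$ slightly above $1+\beta$.

Next we recall the notions of index that we need, since $X_t$ may be unbounded, and at some times is not a function. Let $\Phi$ be the set of all $\phi\in C_c^\infty(B_1(0))$ with $\|\phi\|_{C^{d+3}}\le1$ that are orthogonal to the affine functions. Write $\phi_{x,\rho}:=\rho^{-d}\phi((\cdot-x)/\rho)$. For a distribution $f$ and $1\le a\le\infty$ set
\[
\omega(f;x,\rho):=\sup_{\phi\in\Phi}|\langle f,\phi_{x,\rho}\rangle|,\qquad
\omega_a(f;x,\rho):=\rho^{-d/a}\inf_{P\text{ affine}}\|f-P\|_{L^a(B_\rho(x))}.
\]
The \emph{index} of $X$ at $z=(t,x)$ is
\begin{equation}
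H(z):=\liminf_{\rho\downarrow0}\frac{\log\omega(X_t;x,\rho)}{\log\rho},
\end{equation}
and $H_a(z)$ is defined in the same way from $\omega_a$. Clearly $H_a\le H$. In the range below $2$, $H_\infty$ is the classical pointwise H\"older index of $X_t$ at $x$, $H_a$ is its $L^a$-version due to Calder\'on and Zygmund \cite{CZ61}, and $H$ is a version of Meyer's weak scaling exponent \cite{Mey98}.

Fix an even $\varphi\in C_c^\infty(B_1(0))$ with integral one, and let $X(z):=\lim_j\langle X_t,\varphi_{x,2^{-j}}\rangle$ whenever the limit exists. The \emph{active set} is
\[
W:=\{z:X(z)\text{ exists and belongs to }O\}.
\]
The parabolic ball of radius $\rho$ is $\cB_\rho(z):=(t-\rho^\alpha,t+\rho^\alpha)\times B_\rho(x)$, and $\dim$ is the Hausdorff dimension defined by these balls. Within a time slice it is the usual one. A compact set $\Gamma\subset(0,\infty)\times\R^d$ is \emph{$D$-regular} if it carries a measure $\mu$ with $c\rho^D\le\mu(\cB_\rho(z))\le C\rho^D$ for all $z\in\Gamma$ and $\rho\le1$. Finally, put
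\begin{equation}
\kappa(\eta):=(1+\beta)(\eb-\eta)=\alpha+d-(1+\beta)(d+\eta).
\end{equation}

\begin{theorem}[\textbf{Universal multifractal spectrum}]\label{T1}
Assume \textup{(A1)--(A3)}. Let $X$ be any solution and $\Gamma$ a non-random $D$-regular set. Each of the following statements holds with probability one.
\begin{description}
\item[(a) (Upper bound)] For all $\eta\le\eb$, the set $\{z\in\Gamma:H(z)\le\eta\}$ has dimension at most $D-\kappa(\eta)$. It is empty if this number is negative.
\item[(b) (Spectrum)] We have $H=\eb$ at $\mu$-almost every point of $W$. For all open $U$ with $\mu(U\cap W)>0$ and all $\eta\in[\eb-D/(1+\beta),\,\eb]$, the set below is non-empty and
\begin{equation}\label{spectrum}
\dim\{z\in\Gamma\cap U:H(z)=\eta\}=D-\kappa(\eta).
\end{equation}
For negative $\eta$ we assume here that $\R\setminus O$ is bounded.
\item[(c) (Classical indices)] If $\Gamma$ lies in one time slice and $a\in[1,\infty]$ satisfies $\ec+d/a>0$, then \textup{(a)} and \textup{(b)} also hold for $H_a$.
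\item[(d) (No smoother points)] If $\ec>0$ and $t>0$ is fixed, then $H_\infty(t,x)\le\eb$ for every $x$ with $(t,x)\in W$.
\end{description}
\end{theorem}

For a single point we have $D=0$, and the index is $\eb$, as in \cite{FMW11}. For a ball in a time slice we have $D=d$, and (\ref{spectrum}) equals $(1+\beta)(\eta-\ec)$. So the formula of \cite{MW15} holds for all our equations and in all dimensions. For $\ec>0$, parts (c) and (d) give the complete spectrum of the classical H\"older index on the active set. In full space-time we have $D=d+\alpha$, and the spectrum is $(1+\beta)(d+\eta)$ on $[-d,\eb]$. In particular, indices below $\ec$ occur at exceptional times.

\begin{corollary}[\textbf{Exceptional times}]\label{C}
Assume \textup{(A1)--(A3)} and fix $\eta\in(-d,\ec]$. If $\eta<0$, let $\R\setminus O$ be bounded. Almost surely on the event that $W$ has positive Lebesgue measure, the set of times $t$ such that $H(t,x)=\eta$ for some $x$ has ordinary Hausdorff dimension $(1+\beta)(d+\eta)/\alpha$.
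\end{corollary}

For stable noise we can also decide the borderline cases at a fixed time. This gives the conjectured dichotomy.

\begin{theorem}[\textbf{Dichotomy for stable noise}]\label{T2}
Let $X$ solve \textup{(\ref{spde})} with a continuous $g$ satisfying \textup{(\ref{growth})}, and fix $t>0$. With probability one the following holds for all open $U\subseteq\R^d$ on which $g(X_t)$ does not vanish almost everywhere.
\begin{description}
\item[(a) (Continuity)] If $d=1$ and $\alpha>1+\beta$, then $X_t$ is locally H\"older continuous of every order $\eta<\ec$, but is not H\"older continuous of order $\ec$ on $U$.
\item[(b) (Unboundedness)] Otherwise put $a_{\mathrm c}:=d/|\ec|\in(1+\beta,\infty]$. Then $X_t\in L^a_{\mathrm{loc}}$ for all $a<a_{\mathrm c}$, but $X_t\notin L^{a_{\mathrm c}}_{\mathrm{loc}}(U)$. In particular, $X_t$ is unbounded on $U$.
\end{description}
\end{theorem}

The exponent $\gamma_{\mathrm c}$ in (\ref{growth}) cannot be raised, because solutions cease to exist there.

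\begin{theorem}[\textbf{No solutions at critical growth}]\label{T3}
Let $g$ be Borel with $|g(u)|\ge c|u|^{\gamma_{\mathrm c}}$ for all large $|u|$. Then every solution of \textup{(\ref{spde})} is trivial: almost surely, $g(X)=0$ almost everywhere.
\end{theorem}

Thus Theorem~\ref{T2} covers every power $g(u)=|u|^\gamma$, $\gamma>0$, for which a non-zero solution exists, and the existence range of \cite{Myt02} is sharp. We do not treat coefficients whose growth lies between the assumptions of Theorems~\ref{T2} and \ref{T3}, nor the spectrum off the active set. Outside the setting of Theorem~\ref{T1}(d) we only show that the points of $W$ with $H>\eb$ form a $\mu$-null set.

The link between large jumps and rough points goes back to Jaffard's work on L\'evy processes \cite{Jaf99}; see also Durand and Jaffard \cite{DJ12}, Balan\c{c}a \cite{Bal14} and Yang \cite{Yan18}. For stable super-Brownian motion, Balan\c{c}a and Mytnik \cite{BM16} found the spectrum of local mass exponents, which corresponds to $\eta<0$ in time slices. We derive upper bounds from moments, as is usual in wavelet analysis \cite{Jaf04}. Our Cantor sets adapt the mass transference argument of Beresnevich and Velani \cite{BV06}, and Corollary~\ref{C} uses the codimension method as in \cite{KPX00}. Moment estimates of order below $1+2/d$ for such equations originate in \cite{SLB98}. Theorem~\ref{T3} is a stochastic relative of a theorem of Brezis and Friedman \cite{BF83}.

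Two observations replace the branching property. First, after stopping, the moment inequality for the noise is \emph{linear} in $G(X)$. This yields a local bound on a moment of $G(X)$ of order above one, even for superlinear $g$. Second, because of this extra integrability, the solution is very unlikely to erase a rare large jump before the observation time.

Section~\ref{S2} collects the basic estimates. Theorem~\ref{T1} and Corollary~\ref{C} are proved in Sections~\ref{S3}--\ref{S5}, and Theorems~\ref{T2} and \ref{T3} in Sections~\ref{S6} and \ref{S7}.

\section{Preparation for the proofs}\label{S2}

Let $p_t$ be the kernel and $S_t$ the semigroup generated by $\Delta_\alpha$. The positive constants $c,C$ may change from line to line. We use the standard estimates
\begin{gather}
|\partial_t^j\nabla^np_t(y)|\le C\,t^{1-j}\,(t^{1/\alpha}+|y|)^{-d-\alpha-n},\qquad j\in\{0,1\},\ n\ge0,\label{kernel}\\
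\int_0^{\rho^\alpha}\dd v\,\|p_v\|_q^q=C\rho^{\alpha+d-dq},\qquad 1\le q<1+\alpha/d,\label{pq}
\end{gather}
and the fact that $|f|+|\nabla^2f|\le w$ implies $|\Delta_\alpha f|\le Cw$. Rescaling a test function gives
\begin{equation}\label{mono}
\omega(f;x,\rho)\le(\rho'/\rho)^{2d+3}\,\omega(f;x',\rho')\qquad\text{if }B_\rho(x)\subseteq B_{\rho'}(x').
\end{equation}
We may assume that $m>1+\beta$ in (A2). Put $\kappa_q(\eta):=\alpha+d-q(d+\eta)$, so that $\kappa_q\to\kappa$ as $q\downarrow1+\beta$. We will also use that a counting process with a continuous compensator satisfies
\begin{equation}\label{nopoint}
\PP(\text{there is no point, and the total compensator is at least }A)\le\mathrm e^{-A},
\end{equation}
and that it has infinitely many points a.s.\ where its total compensator is infinite.

Fix $T>0$. A \emph{cylinder} is a set $Q=(t_1,T]\times B$ with $t_1>0$ and an open ball $B$. We write $Q'\Subset Q$ if $t_1'>t_1$ and $\overline{B'}\subset B$. Fix a cylinder $Q_0=(t_0,T]\times B^0$ and $k\ge1$. Let $\tau$ be the first $t\in(t_0,T]$ at which
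\[
\int_{t_0}^t\dd s\,\bigl(\langle G(X_s),\one_{B^0}\rangle+\langle|X_s|,w\rangle\bigr)\ge k
\]
or $N$ has an atom in $\{t\}\times B^0\times\{|r|>k\}$. If there is no such $t$, set $\tau:=\infty$. Then $\PP(\tau=\infty)\to1$ as $k\to\infty$, so it is enough to prove all statements on $\{\tau=\infty\}$. Define
\[
\Theta(s,y):=G(X_s(y))\,\one_{Q_0}(s,y)\,\one_{\{s\le\tau\}},\qquad\text{so that}\quad\iint\Theta\le k.
\]
With $b_k(u):=b(u)+\int_{1<|r|\le k}r\,\pi(u,\dd r)$, put for predictable $f$
\[
M(f):=\int_{Q_0\times[-k,k]}\one_{\{s\le\tau\}}\,rf\,\dd(N-\hat N)+\iint_{Q_0}\one_{\{s\le\tau\}}\,b_k(X)\,f.
\]
Before time $\tau$, this is the forcing term of (\ref{eq}) in $Q_0$.

\begin{lemma}[\textbf{A linear moment inequality}]\label{L.mom}
Assume \textup{(A1)}. For every $q>1+\beta$,
\[
\E\sup_t\bigl|M(f\one_{(0,t]})\bigr|^q\le C\,\E\iint\Theta\,|f|^q.
\]
\end{lemma}

\begin{proof}
By (A1), $|b_k|\le CG$ and $\int_{|r|\le k}|r|^q\pi(\cdot,\dd r)\le CG$. For the drift, H\"older's inequality gives $(\iint\Theta|f|)^q\le k^{q-1}\iint\Theta|f|^q$. For the martingale and $q\le2$, use the Burkholder--Davis--Gundy inequality and $(\sum a_i^2)^{q/2}\le\sum|a_i|^q$. For $q>2$, the Kunita--Novikov inequality (see \cite{MR14}) gives the same bound plus the term $C\,\E(\iint\Theta f^2)^{q/2}$. By H\"older's inequality this term is at most $Ck^{q/2-1}\E\iint\Theta|f|^q$.
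\end{proof}

Let $\xi$ be a predictable field with values in $[0,1]$. The process $M_t^\xi:\phi\mapsto M(\xi\phi\one_{(0,t]})$ has a c\`adl\`ag version in the Sobolev space of order $-d$. Set $Z_t^\xi:=M_t^\xi+\int_0^t\dd v\,S_{t-v}\Delta_\alpha M_v^\xi$, and $Z_t^\xi:=0$ for $t<0$. This is the stochastic convolution:
\begin{equation}\label{Z}
\langle Z_t^\xi,\phi\rangle=M\bigl(\xi\,\one_{\{s\le t\}}S_{t-s}\phi\bigr),\qquad Z_t^\xi=\int_0^t\dd v\,\Delta_\alpha Z_v^\xi+M_t^\xi.
\end{equation}
Let $\theta:=\E\Theta$, an integrable function, and let $1+\beta<q<1+\alpha/d$. By Lemma~\ref{L.mom}, (\ref{pq}) and the stochastic Fubini theorem, $Z^\xi$ is a function in $L^q(\Omega\times(0,T)\times\R^d)$, and
\begin{equation}\label{Zq}
\E|Z^\xi_t(x)|^q\le C\,(p^q*\theta)(t,x)\quad\text{for a.e.\ }(t,x),
\end{equation}
where $*$ is convolution in space and time.

\begin{lemma}[\textbf{Smoothness of the remainder}]\label{L.R}
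Assume \textup{(A1)}. Let $Q'\Subset Q\subseteq Q_0$ and $\xi=\one_Q$. There is an adapted field $R$ on $Q'$, continuous together with all its spatial derivatives, such that $X_t=Z_t^\xi+R_t$ in $Q'$ for all $t<\tau$, and
\[
|R_t(x)|\le C\int_{t_0}^t\dd s\,\bigl\langle|X_s|+|Z_s^\xi|,w\bigr\rangle.
\]
\end{lemma}

\begin{proof}
By (\ref{eq}) and (\ref{Z}), $Y:=X-Z^\xi$ solves $\partial_tY=\Delta_\alpha Y$ weakly in $Q=(t_1,T]\times B$ before time $\tau$. Take $\chi\in C_c^\infty((t_1,\infty)\times B)$ equal to one near $\overline{Q'}$. Testing against $\chi(s,y)p_{t+\varepsilon-s}(x-y)$ gives, for $(t,x)\in Q'$ with $t<\tau$,
\[
S_\varepsilon(\chi_tY_t)(x)=\int_{t_1}^t\dd s\,\langle Y_s,h_{t+\varepsilon,x}(s,\cdot)\rangle,\qquad h_{t,x}:=-(\partial_s+\Delta_\alpha)\bigl[(1-\chi)\,p_{t-s}(x-\cdot)\bigr].
\]
The factor $1-\chi$ vanishes near the pole. By (\ref{kernel}), $h_{t+\varepsilon,x}(s,y)$ and its $x$-derivatives are therefore bounded by $Cw(y)$, uniformly for small $\varepsilon$. Let $\varepsilon\downarrow0$, and define $R$ on all of $Q'$ by the limit of the right hand side. Dominated convergence gives the claims.
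\end{proof}

\begin{lemma}[\textbf{Higher integrability of the jump intensity}]\label{L.hi}
Assume \textup{(A1)} and \textup{(A2)}. There is $\lambda>1$ such that $\E\Theta^\lambda$ is essentially bounded on every $Q\Subset Q_0$.
\end{lemma}

\begin{proof}
Choose $\lambda>1$ with $\lambda m<1+\alpha/d$, and cylinders $Q_{n+1}\Subset Q_n$, $n\ge0$, all containing $Q$. Let $q\in\{m,\lambda m\}$. Apply Lemma~\ref{L.R} with $\xi=\one_{Q_0}$. Before time $\tau$, $|R|$ is bounded on $Q_1$ by $C(k+\|Z^\xi\|_{L^q((0,T)\times\R^d)})$, which has a finite $q$-th moment. Moreover, $p_{t-s}(x-y)$ is bounded for $(t,x)\in Q_{n+1}$ and $(s,y)\notin Q_n$. Hence (\ref{Zq}) yields
\begin{equation}\label{boot}
\E\bigl[|X_t(x)|^q;\,t<\tau\bigr]\le C_n+C\,\bigl(p^q*(\theta\one_{Q_n})\bigr)(t,x)\quad\text{a.e.\ on }Q_{n+1}.
\end{equation}
For $q=m$, (A2) turns this into $\theta\le C_n+C\,p^m*(\theta\one_{Q_n})$ on $Q_{n+1}$. By (\ref{pq}), $p^m\in L^\lambda((0,T)\times\R^d)$. Starting from $\theta\in L^1(Q_0)$, each application of Young's inequality lowers the reciprocal integrability exponent of $\theta$ by $1-1/\lambda$, until it reaches zero. So $\theta$ is bounded on some $Q_n$. Now use (\ref{boot}) with $q=\lambda m$, and (A2) once more.
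\end{proof}

From here until the end of Section~\ref{S6} we assume (A1)--(A3). Choose $Q'\Subset Q\Subset Q_0$ such that the compact set under study lies in the interior of $Q'$. Keep $\tau$, replace $\Theta$ and $M$ by their restrictions to $Q$, and write $Z:=Z^1$. On $\{\tau=\infty\}$ we have $X=Z+R$ in $Q'$, and the oscillations $\omega$ and $\omega_a$ of $R$ at scale $\rho$ are $O(\rho^2)$. Put
\[
\|\xi\|:=\operatorname*{ess\,sup}_{s,y}\E\bigl[\Theta(s,y)\xi(s,y)\bigr],\qquad\varepsilon_0:=1-1/\lambda.
\]
By Lemma~\ref{L.hi} and H\"older's inequality,
\begin{equation}\label{rare}
\|\xi\|\le C\,\PP(F)^{\varepsilon_0}\quad\text{if $\xi$ vanishes outside the event }F.
\end{equation}
Let $\bar\omega$ be defined like $\omega$, but without orthogonality to the affine functions.

\begin{lemma}[\textbf{Oscillations in a time window}]\label{L.osc}
For $q>1+\beta$ and all $t,x,\rho$,
\[
\E\sup_{|t'-t|\le\rho^\alpha}\bigl[\omega(Z^\xi_{t'};x,\rho)+\bar\omega(Z^\xi_{t'}-Z^\xi_t;x,\rho)\bigr]^q\le C\,\|\xi\|\,\rho^{\alpha+d-dq}.
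\]
\end{lemma}

\begin{proof}
First consider a single $\phi\in C_c^\infty(B_2(0))$ with $\|\phi\|_{C^2}\le1$. By (\ref{kernel}), $\|S_v\Delta_\alpha\phi\|_q\le C(1\wedge v^{-1})$. If $\phi$ is orthogonal to the affine functions, then $\|S_v\phi\|_q\le C\|\nabla^2p_v\|_q$, so the same bound holds for $\|S_v\phi\|_q$. The $q$-th power of this bound is integrable over $v>0$. By Lemma~\ref{L.mom} and scaling, each of the variables
\[
\rho^\alpha\langle Z_v^\xi,\Delta_\alpha\phi_{x,\rho}\rangle,\qquad\sup_{|t'-t|\le\rho^\alpha}|\langle M^\xi_{t'}-M^\xi_t,\phi_{x,\rho}\rangle|,\qquad\langle Z_t^\xi,\phi_{x,\rho}\rangle
\]
has $q$-th moment at most $C\|\xi\|\rho^{\alpha+d-dq}$. Orthogonality is needed only for the last one. The second identity in (\ref{Z}) now gives the asserted bounds for this single $\phi$.

To take the supremum, choose $\chi\in C_c^\infty(B_2(0))$ equal to one on $B_1(0)$. Each admissible $\phi$ has a Fourier expansion $\sum_{n\in\mathsf Z^d}a_n\chi\mathrm e^{\mathrm in\cdot y}$ with $|a_n|\le C(1+|n|)^{-d-3}$. If $\phi\in\Phi$, apply to each term a fixed projection of $C_c^\infty(B_2(0))$ onto the functions orthogonal to the affine ones. In both cases the $n$-th basis function has $C^2$-norm at most $C(1+|n|)^2$. Minkowski's inequality finishes the proof.
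\end{proof}

Let $1+\beta<q<1+\alpha/d$. Since $\varphi_{0,1/2}-\varphi$ is a multiple of an element of $\Phi$, Lemma~\ref{L.osc} shows that for each $z=(t,x)$ the limit $Z^\xi(z):=\lim_j\langle Z^\xi_t,\varphi_{x,2^{-j}}\rangle$ exists a.s. By Lemma~\ref{L.mom} it equals $M(\xi\one_{\{s<t\}}p_{t-s}(x-y))$. For $s<t'$ we write $Z^{s-}_{t'}:=S_{t'-s}Z_{s-}$ for the contribution of the noise before time $s$. Translations are continuous in $L^q$, so Lemma~\ref{L.mom} and (\ref{pq}) give
\begin{equation}\label{cont}
Z(z')-Z(z)\to0\quad\text{and}\quad Z^{s-}_{t'}(x')-Z(z)\to0\quad\text{in }L^q(\PP)
\end{equation}
as $z'=(t',x')\to z$ and $t'-s\downarrow0$, uniformly in $z$.

\begin{lemma}[\textbf{Oscillations at a fixed time}]\label{L.norm}
Let $\ec+d/a>0$. For all $q>1+\beta$ close enough to $1+\beta$,
\[
\E\,\omega_a(Z_t;x,\rho)^q\le C\rho^{\alpha+d-dq}.
\]
In particular, $Z_t\in L^a_{\mathrm{loc}}$ a.s. If $\ec>0$, then $Z_t$ is a.s.\ continuous.
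\end{lemma}

\begin{proof}
Since $\ec+d/(1+\beta)=\eb>0$, we may enlarge $a$ and assume $a>1+\beta$. Take $q\le a$ with $\alpha/q-d+d/a>0$. Let $f_j:=Z_t*\varphi_{0,2^{-j}\rho}$. On $B_\rho(x)$ we have $|\nabla^2f_0|\le C\rho^{-2}\omega(Z_t;x,2\rho)$. Cover $B_\rho(x)$ by at most $C2^{jd}$ balls $B_{2^{-j}\rho}(y_i)$. On the $i$-th ball, $|f_{j+1}-f_j|\le C\omega_{j,i}$ with $\omega_{j,i}:=\omega(Z_t;y_i,2^{1-j}\rho)$. As $a\ge q$,
\[
\omega_a(Z_t;x,\rho)\le C\omega(Z_t;x,2\rho)+C\sum_{j\ge0}2^{-jd/a}\Bigl(\sum_i\omega_{j,i}^q\Bigr)^{1/q}.
\]
By Lemma~\ref{L.osc}, the $j$-th term has $L^q(\PP)$-norm at most $C\rho^{(\alpha+d)/q-d}\,2^{-j(\alpha/q-d+d/a)}$, which is summable. For $a=\infty$ this also shows that $f_j$ converges uniformly on $B_\rho(x)$.
\end{proof}

\section{Upper bound: proof of Theorem~\ref{T1}(a)}\label{S3}

Fix a rational $\eta<\eb$ and $q>1+\beta$. Cover $\Gamma$ by at most $C2^{jD}$ balls $\cB_{2^{-j}}(t_i,x_i)$ with centers in $\Gamma$. Mark such a ball if
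\[
\sup_{|t'-t_i|\le2^{-j\alpha}}\omega(Z_{t'};x_i,2^{1-j})>2^{-j\eta}.
\]
By Lemma~\ref{L.osc}, the number $n_j$ of marked balls satisfies $\E n_j\le C2^{j(D-\kappa_q(\eta))}$. Hence $\sum_jn_j2^{-js}<\infty$ a.s.\ for every $s>D-\kappa_q(\eta)$.

On $\{\tau=\infty\}$, each $z\in\Gamma$ with $H(z)<\eta$ lies in marked balls of infinitely many generations. This follows from (\ref{mono}) and the smoothness of $R$, as $\eta<2$. So $\{z\in\Gamma:H(z)<\eta\}$ has dimension at most $D-\kappa_q(\eta)$. If this number is negative, there are only finitely many marked balls, and the set is empty. Let $q\downarrow1+\beta$, and approximate an arbitrary $\eta<\eb$ from above by rationals. The case $\eta=\eb$ is trivial, so part (a) is proved.

If $\Gamma$ lies in a time slice, the same argument with Lemma~\ref{L.norm} in place of Lemma~\ref{L.osc} proves part (a) for $H_a$.\hfill$\square$

\section{Existence of rough points: proof of Theorem~\ref{T1}(b),(c)}\label{S4}

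A jump of size $\ell^{d+\eta}$ creates a bump of height $\ell^\eta$ and width $\ell$ after a time of order $\ell^\alpha$. We have to show that the rest of the noise, which depends on this jump, does not remove the bump. To iterate, we also need the noise to remain active on the bump.

Fix $\phi^*\in\Phi$ with $\phi^*(0)>0$. By continuity and scaling there are $L\ge2$ and $c_1,c_2>0$ such that for all $\ell>0$
\begin{align}
S_v\phi^*_{x,L\ell}(y)&\ge4c_1\ell^{-d}&&\text{if }0\le v\le4\ell^\alpha,\ |y-x|\le\ell,\label{bump1}\\
2c_2\ell^{-d}\le p_v(y)&\le C\ell^{-d}&&\text{if }\ell^\alpha\le v\le4\ell^\alpha,\ |y|\le2\ell.\label{bump2}
\end{align}
Fix $\eta\in(-d,\eb)$, $A\ge1$, and compact sets $K'\subset\operatorname{int}K$ and $K\subset O$. For $z=(t,x)\in\Gamma$ and small $\ell$ put
\[
C_\ell(z):=(t-3\ell^\alpha,t-2\ell^\alpha)\times B_\ell(x).
\]
Call $(s,y)\in C_\ell(z)$ \emph{ready} for $\cB_\ell(z)$ if $s\le\tau$, $X_s(y)\in K$, and
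\begin{gather}
\sup_{|t'-t|<\ell^\alpha}\omega(Z^{s-}_{t'};x,L\ell)\le c_1A\ell^\eta,\label{r1}\\
\mu\bigl\{(t',x')\in\cB_\ell(z):R_s(x)+Z^{s-}_{t'}(x')\in K\bigr\}\ge\tfrac34\,\mu(\cB_\ell(z)).\label{r2}
\end{gather}
The ready points form a predictable set. A \emph{hit} for $\cB_\ell(z)$ is an atom $(s,y,r)$ of $N$ with $(s,y)$ ready and $|r|\ge A\ell^{d+\eta}$.

\begin{lemma}[\textbf{Most points are ready}]\label{L.ready}
As $\ell\to0$ and $|z-z_0|\to0$,
\[
\operatorname*{ess\,sup}_{(s,y)\in C_\ell(z)}\PP\bigl(\tau=\infty,\ X(z_0)\in K',\ (s,y)\text{ is not ready for }\cB_\ell(z)\bigr)\to0,
\]
uniformly in $z,z_0\in\Gamma$.
\end{lemma}

\begin{proof}
Take $q>1+\beta$ with $\kappa_q(\eta)>0$. By Lemma~\ref{L.osc} with $\xi=\one_{(0,s)}$, condition (\ref{r1}) fails with probability at most $C\ell^{\kappa_q(\eta)}$. By (\ref{cont}) and the continuity of $R$, the differences $X_s(y)-X(z_0)$ and $R_s(x)+Z^{s-}_{t'}(x')-X(z_0)$ tend to zero in probability on $\{\tau=\infty\}$, uniformly. For (\ref{r2}), integrate with respect to $\mu$ and use Markov's inequality.
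\end{proof}

Call $\eta$ \emph{allowed} if $\eta>0$, or if $\eta<0$ and $\R\setminus O$ is bounded.

\begin{lemma}[\textbf{Big jumps are not erased}]\label{L.hit}
There are $\varepsilon_1=\varepsilon_1(\eta)>0$, a random $\ell_0>0$, and events $F_\ell(z)$ with
\begin{equation}\label{fail}
\PP(F_\ell(z))\le C\ell^{\kappa(\eta)+\varepsilon_1},
\end{equation}
with the following property. Almost surely on $\{\tau=\infty,\ \ell\le\ell_0\}\setminus F_\ell(z)$, the existence of a hit for $\cB_\ell(z)$ implies
\begin{equation}\label{G1}
\omega(X_{t'};x,L\ell)\ge c_1A\ell^\eta\quad\text{whenever }|t'-t|<\ell^\alpha.
\end{equation}
If $\eta$ is allowed, it also implies
\begin{equation}\label{G2}
\mu(W\cap\cB_\ell(z))\ge\tfrac12\,\mu(\cB_\ell(z)).
\end{equation}
\end{lemma}

\begin{proof}
Let $1+\beta<q<1+\alpha/d$. Let $(\sigma,y,r)$ be the first hit, with $\sigma=\infty$ if there is none. By (A1) and the boundedness of $\E\Theta$,
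\[
\PP(\sigma<\infty)\le C\ell^{-q(d+\eta)}\,\E\iint_{C_\ell(z)}\Theta\le C\ell^{\kappa_q(\eta)}.
\]
Put $\xi:=\one_{\{s>\sigma\}}$. By (\ref{rare}), $\|\xi\|\le C\ell^{\varepsilon_0\kappa_q(\eta)}$. Since $\xi$ vanishes before time $t-3\ell^\alpha$, Lemma~\ref{L.mom} and (\ref{pq}) give $\E|Z^\xi(z')|^q\le C\|\xi\|\ell^{\alpha+d-dq}$ for $z'\in\cB_\ell(z)$. Together with Lemma~\ref{L.osc} this shows that each of the events
\begin{gather*}
\Bigl\{\sup_{|t'-t|<\ell^\alpha}\omega(Z^\xi_{t'};x,L\ell)>c_1\ell^\eta\Bigr\},\\
\Bigl\{\mu\bigl\{z'\in\cB_\ell(z):|Z^\xi(z')|>c_2\ell^\eta\bigr\}>\tfrac14\,\mu(\cB_\ell(z))\Bigr\}
\end{gather*}
has probability at most $C\ell^{(1+\varepsilon_0)\kappa_q(\eta)}$. Let $F_\ell(z)$ be their union. If $\eta>0$, add the event that up to time $\tau$ some jump in $C_\ell(z)$ exceeds $\ell^{d+\eta/2}$ in modulus. Its probability is at most $C\ell^{\kappa_q(\eta/2)}$. As $\kappa(\eta)>0$, we obtain (\ref{fail}) by taking $q$ close to $1+\beta$.

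On $\{\tau=\infty,\ \sigma<\infty\}$ we have, near $x$ and for $|t'-t|<\ell^\alpha$,
\begin{equation}\label{split}
X_{t'}=R_{t'}+Z^{\sigma-}_{t'}+r\,p_{t'-\sigma}(\cdot-y)+Z^\xi_{t'}.
\end{equation}
Test this against $\phi^*_{x,L\ell}$. By (\ref{bump1}), the third term contributes at least $4c_1A\ell^\eta$ in modulus. Each of the other three contributes at most $c_1A\ell^\eta$: the first for small $\ell$ because $\eta<2$, the second by (\ref{r1}), and the fourth off $F_\ell(z)$. This proves (\ref{G1}).

Off $F_\ell(z)$, at least half of the $\mu$-mass of $\cB_\ell(z)$ consists of points $z'=(t',x')$ with $R_\sigma(x)+Z^{\sigma-}_{t'}(x')\in K$ and $|Z^\xi(z')|\le c_2\ell^\eta$. Evaluate (\ref{split}) at such a point, and use (\ref{bump2}) and the uniform continuity of $R$ near $\Gamma$. If $\eta>0$, the distance from $X(z')$ to $K$ is at most $o(1)+C\ell^{\eta/2}$. If $\eta<0$, then $|X(z')|\ge c_2\ell^\eta-O(1)$. For allowed $\eta$ and small $\ell$ we get $X(z')\in O$ in both cases. This proves (\ref{G2}).
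\end{proof}

Take $A=1$ for the rest of this section. A ball $\cB_\ell(z)$ with $z\in\Gamma$ is called \emph{$\eta$-good} if (\ref{G1}) and (\ref{G2}) hold.

\begin{lemma}[\textbf{Abundance of good balls}]\label{L.good}
Let $\eta\in(-d,\eb)$ be allowed and let $0<D'<D-\kappa(\eta)$. Fix $z_0\in\Gamma$. Almost surely on $\{\tau=\infty,\ z_0\in W\}$, there are arbitrarily small $\eta$-good balls $\cB_\ell(z)$ with $z_0\in\cB_{\tilde\ell}(z)$, where $\tilde\ell:=\ell^{D'/D}$.
\end{lemma}

\begin{proof}
Increasing $D'$ strengthens the claim, so let $D'=D-\kappa(\eta)-\varepsilon$ with $0<\varepsilon<\varepsilon_1$. By a countable exhaustion of $O$, it is enough to argue on $F:=\{\tau=\infty,\ X(z_0)\in K'\}$. By (A3) there is a sequence $\ell\to0$ along which
\[
\pi\bigl(u,\{|r|\ge\ell^{d+\eta}\}\bigr)\ge\ell^{-(1+\beta)(d+\eta)+\varepsilon/2},\qquad u\in K.
\]
For each such $\ell$ take a maximal family $z_i\in\Gamma$ such that the balls $\cB_{4^{1/\alpha}\ell}(z_i)$ are disjoint. By regularity, the number of $z_i$ in $\cB_{\tilde\ell}(z_0)$ is of exact order $(\tilde\ell/\ell)^D=\ell^{-\kappa(\eta)-\varepsilon}$. We consider only these $z_i$. By (\ref{fail}), the probability that some $F_\ell(z_i)$ occurs tends to zero.

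The sets $C_\ell(z_i)$ are disjoint. By Lemma~\ref{L.ready}, at least half of their total volume is ready on $F$, except on an event whose probability tends to zero. In that case the compensator of the hits is at least
\[
c\,\ell^{-\kappa(\eta)-\varepsilon}\,\ell^{\alpha+d}\,\ell^{-(1+\beta)(d+\eta)+\varepsilon/2}=c\,\ell^{-\varepsilon/2}.
\]
By (\ref{nopoint}) and Lemma~\ref{L.hit}, the probability that $F$ occurs and none of the balls $\cB_\ell(z_i)$ is good tends to zero. Hence, a.s.\ on $F$, a good ball exists for infinitely many $\ell$.
\end{proof}

The balls in this proof come from a countable family that does not depend on $z_0$. By Fubini's theorem, a.s.\ on $\{\tau=\infty\}$ the conclusion therefore holds for $\mu$-a.e.\ $z_0\in W$ and all rational $\eta,D'$ as in the lemma.

\begin{proof}[Proof of Theorem~\ref{T1}\textup{(b),(c)}]
\emph{Step 1: the typical index.} Fix $z_0=(t,x)$. Apply Lemma~\ref{L.good} to a small closed ball around $x$ in the time slice of $z_0$, for which $D=d$. By (\ref{G1}) and (\ref{mono}), on $\{\tau=\infty,\ z_0\in W\}$ we have
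\begin{equation}\label{near}
\omega(X_t;x,2\tilde\ell)\ge c\,\ell^\eta\,(\ell/\tilde\ell)^{2d+3}
\end{equation}
for arbitrarily small $\ell$. Letting $\eta\uparrow\eb$ and $D'\uparrow d$ gives $H(z_0)\le\eb$. By Fubini's theorem, $H\le\eb$ holds $\mu$-a.e.\ on $W$. By part (a), $H\ge\eb$ holds $\mu$-a.e., since $\mu$ does not charge sets of dimension less than $D$. This proves the first claim, and (\ref{spectrum}) for $\eta=\eb$.

\emph{Step 2: a Cantor set.} The rest of the proof is pathwise. Let $U$ and $\eta<\eb$ be as in the theorem, and put $D_*:=D-\kappa(\eta)\ge0$. Note that $\eta\ge-d$, since $D\le d+\alpha$. Choose allowed rationals $\eta_n\downarrow\eta$ in $(\eta,\eb)$, and rationals $D_n\in(D_*,D-\kappa(\eta_n))$. Let $\Lambda$ be a constant such that $\cB_{\rho'}(z')\subseteq\cB_{\Lambda\rho}(z)$ whenever $\rho'\le\rho$ and $\cB_{\rho'}(z')$ meets $\cB_\rho(z)$.

Generation $0$ consists of $U$, with mass $\nu(U):=1$. Let $V$ belong to generation $n-1$, so that $V$ is open and $\mu(V\cap W)>0$. Almost every point of $V\cap W$ lies in an arbitrarily small ball $\cB_{\tilde\ell}(z)$ with closure in $V$, where $\tilde\ell=\ell^{D_n/D}$ and $\cB_\ell(z)$ is $\eta_n$-good. By inner regularity and the Vitali covering lemma we find finitely many disjoint balls $\tilde\cB^i=\cB_{\tilde\ell_i}(z_i)$ of this kind with $\sum_i\mu(\tilde\cB^i)\ge c\,\mu(V\cap W)$. The children of $V$ are the good balls $\cB^i=\cB_{\ell_i}(z_i)$, with masses
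\begin{equation}\label{mass}
\nu(\cB^i):=\nu(V)\,\frac{\mu(\tilde\cB^i)}{\sum_j\mu(\tilde\cB^j)}\le\frac{C\,\nu(V)}{\mu(V\cap W)}\,\mu(\tilde\cB^i).
\end{equation}
Since $\mu(\tilde\cB^i)\le C\ell_i^{D_n}$ and $D_*<D_n<D$, we can take all radii so small that
\[
\nu(\cB^i)\le\ell_i^{D_*},\qquad\Lambda\ell_i\le\tilde\ell_i\le1/n.
\]
By (\ref{G2}), the construction can be continued in each child. In the limit we obtain a non-empty compact set $\mathcal C\subseteq\Gamma\cap U$ that carries a probability measure $\nu$. Each point of $\mathcal C$ lies in an $\eta_n$-good ball for every $n$. So $H\le\eta$ on $\mathcal C$, by (\ref{G1}) and (\ref{mono}).

\emph{Step 3: the dimension.} If $D_*=0$, then $H\ge\eta$ on $\Gamma$ by part (a), and we are done. Let $D_*>0$. We claim that $\nu(\cB)\le C\rho^{D_*}$ for every ball $\cB$ of small radius $\rho$. If $\cB$ meets at most one ball of each generation, then $\nu(\cB)=0$. Otherwise consider the first generation in which it meets two or more balls. They are children of the same $V$.

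If $\cB$ meets the child $\cB^i$, it is not contained in $\tilde\cB^i$, so $\Lambda\rho\ge\tilde\ell_i$. Hence all the corresponding balls $\tilde\cB^i$ lie in one ball of radius $\Lambda^2\rho$, and (\ref{mass}) gives
\[
\nu(\cB)\le\nu(V)\min\Bigl\{1,\frac{C\rho^D}{\mu(V\cap W)}\Bigr\}.
\]
For $V=U$ this proves the claim. If $V$ is a good ball of radius $\ell$, the right hand side is at most $C\ell^{D_*}\min\{1,(\rho/\ell)^D\}\le C\rho^{D_*}$, by (\ref{G2}).

Thus $\nu$ does not charge sets of dimension less than $D_*$. By part (a), $\{z\in\Gamma:H(z)<\eta\}$ is a countable union of such sets. So $H=\eta$ holds $\nu$-a.e., and the set in (\ref{spectrum}) has dimension at least $D_*$. Part (a) gives the reverse inequality.

Finally, $H_a\le H$, and part (a) holds for $H_a$ under the assumptions of (c). So the same argument proves (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
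Put $s_*:=(1+\beta)(d+\eta)/\alpha$. A ball of radius $\rho$ projects onto a time interval of length $2\rho^\alpha$. So Theorem~\ref{T1}(a) with $D=d+\alpha$ gives the upper bound $s_*$.

For the lower bound, fix a compact time interval $I$ and a closed ball $B$, and work on the event that $W\cap(I\times B)$ has positive measure. Divide $I$ into $n$ equal parts, keep $j$ of them chosen uniformly at random, and iterate independently in the retained parts, independently of $X$. Let $\mathcal T$ be the limit set and $\delta:=\log j/\log n$. Then $\mathcal T\times B$ is $(d+\alpha\delta)$-regular, and the mean of its natural measure is a multiple of Lebesgue measure on $I\times B$.

If $\delta>1-s_*$, then $d+\alpha\delta>\kappa(\eta)$. By Theorem~\ref{T1}(b) and Fubini's theorem, given $X$, the set $\mathcal T$ meets the set of times in question with positive probability. On the other hand, $\mathcal T$ meets an interval of length $\rho$ with probability at most $C\rho^{1-\delta}$. So it a.s.\ misses any given set of dimension less than $1-\delta$. Now let $\delta\downarrow1-s_*$.
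\end{proof}

\section{Absence of smoother points: proof of Theorem~\ref{T1}(d)}\label{S5}

Let $d=1$ and $\alpha>1+\beta$. Fix $t$ and a compact interval $I$. To treat all points at once we need exponentially small error probabilities. For this we first control the jump intensity pathwise. Put $P_\rho(x):=(t-\rho^\alpha,t)\times B_\rho(x)$.

\begin{lemma}[\textbf{Uniform continuity in the mean}]\label{L.leb}
Almost surely on $\{\tau=\infty\}$,
\[
\lim_{\rho\downarrow0}\ \sup_{x\in I}\ \rho^{-1-\alpha}\iint_{P_\rho(x)}\dd s\,\dd y\,|X_s(y)-X(t,x)|^m=0.
\]
\end{lemma}

\begin{proof}
Take $1+\beta<q<\alpha\wedge m$. Let $Y(x,\rho)$ be the $L^m$-norm of $Z_s(y)-Z_t*\varphi_{0,\rho}(y)$ with respect to normalized Lebesgue measure on $P_\rho(x)$. Cover $P_\rho(x)$ by at most $C2^{j(1+\alpha)}$ parabolic balls of radius $2^{-j}\rho$. Let $\Omega_{j,i}$ be the supremum in Lemma~\ref{L.osc}, taken at the center of the $i$-th ball with radius $2^{1-j}\rho$. Telescoping as in Lemma~\ref{L.norm},
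\[
Y(x,\rho)\le C\sup_{|s-t|\le\rho^\alpha}\bar\omega(Z_s-Z_t;x,2\rho)+C\sum_{j\ge0}2^{-j(1+\alpha)/m}\Bigl(\sum_i\Omega_{j,i}^q\Bigr)^{1/q}.
\]
The $j$-th term has $L^q(\PP)$-norm at most $C\rho^{(1+\alpha)/q-1}2^{-j((1+\alpha)/m-1)}$. This is summable, since $m<1+\alpha$. So $\E Y(x,\rho)^q\le C\rho^{1+\alpha-q}$, and the exponent exceeds one. Summing over dyadic $\rho$ and over a $\rho/2$-net of $I$, we see that the maximum of $Y$ over the net tends to zero a.s. The lemma now follows from the continuity of $Z_t$ and $R$.
\end{proof}

By this lemma, (A2) and $\iint\Theta\le k$, there is a.s.\ on $\{\tau=\infty\}$ a finite random $C_*$ with
\begin{equation}\label{morrey}
\iint_{P_\rho(x)}\Theta\le C_*\,\rho^{1+\alpha},\qquad x\in I,\ \rho>0.
\end{equation}

Fix a compact $K\subset O$ and $\eta\in(0,\eb)$ with $\kappa:=\kappa(\eta)<1/2$. Put $\varepsilon:=\kappa/4$, and choose $q\in(1+\beta,2)$ with $\kappa_q(\eta)>2\varepsilon$. Take an even $n$ with $\kappa(n+1)\ge5$. In this section we let $\phi^*$ in (\ref{bump1}) be the $n$-th derivative of a test function. Define
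\[
f_x(s,y):=\one_{\{s\le t\}}\,\ell\,S_{t-s}\phi^*_{x,L\ell}(y),\qquad Y_x(v):=M(f_x\one_{(0,v]}),\qquad h:=\ell^{1+\eta}.
\]
Then $Y_x(t)=\ell\,\langle Z_t,\phi^*_{x,L\ell}\rangle$, and $f_x\ge4c_1$ on $C_\ell(t,x)$. By (\ref{kernel}),
\begin{equation}\label{decay}
|f_x(s,y)|\le C\bigl(1+\ell^{-1}((t-s)^{1/\alpha}+|y-x|)\bigr)^{-n-1}.
\end{equation}
By (A3) we can let $\ell$ run through a sequence, decreasing at least geometrically, along which $\pi(u,\{|r|\ge h/c_1\})\ge\ell^\varepsilon h^{-1-\beta}$ for all $u\in K$.

Cover $I$ by at most $C/\tilde\ell$ intervals $J\subseteq I$ of length $\tilde\ell:=3\ell^{1-\kappa-3\varepsilon}$. In each $J$ place $n_\ell:=\lfloor\ell^{-\varepsilon}\rfloor$ intervals of length $\ell^{1-\kappa-2\varepsilon}$, separated by at least this length. The points of $2\ell\,\mathsf Z$ in one such interval form a \emph{block}. Let $\sigma_i$ be the first time at which $|Y_x|>h$ for some $x$ in the $i$-th block. If $\sigma_i<\infty$, let $x_i$ be the smallest point of the block with $|Y_{x_i}(\sigma_i)|\ge h$.

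\emph{Every block is triggered.} On $\{\tau=\infty\}$, a jump of modulus at least $h/c_1$ in $C_\ell(t,x)$ changes $Y_x$ by at least $4h$. It therefore forces $\sigma_i\le t$ for the block of $x$. Suppose that $X_s(y)\in K$ on at least half of $C_\ell(t,x)$, for all $x\in J$. Then the compensator of these jumps in one block is at least
\[
c\,\ell^{-\kappa-2\varepsilon}\,\ell^{1+\alpha}\,\ell^\varepsilon h^{-1-\beta}=c\,\ell^{-\varepsilon}.
\]
By (\ref{nopoint}), the probability that $\tau=\infty$, this supposition holds, and some $\sigma_i$ exceeds $t$ is at most $n_\ell\exp(-c\ell^{-\varepsilon})$.

\emph{Not every block returns.} Take a smooth $\Psi:\R\to[0,1]$ with $\Psi(0)=0$ and $\Psi(u)=1$ for $|u|\ge1/2$. Put
\[
\Xi_v:=\sum_{i:\,\sigma_i<v}\Psi\Bigl(\frac{Y_{x_i}(v)-Y_{x_i}(\sigma_i)}h\Bigr).
\]
Stop at the first time $\tau'$ at which $\int_0^{\tau'}\!\int\Theta|f_x|\ge\ell^{1+\alpha-\varepsilon}$ for some point $x$ of a block in $J$. By (\ref{morrey}) and (\ref{decay}), a.s.\ on $\{\tau=\infty\}$ we have $\tau'=\infty$ for all $J$ once $\ell$ is small.

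Both $|\Psi(u+u')-\Psi(u)-\Psi'(u)u'|$ and $|\Psi(u+u')-\Psi(u)|^2$ are at most $C|u'|^q$, and $|f_x|\le C$. By It\^o's formula and (A1), the drift and the predictable quadratic variation of each summand of $\Xi$, up to time $\tau'$, are therefore at most
\[
Ch^{-q}\int_0^{\tau'}\!\!\int\Theta|f_{x_i}|\le C\ell^{\kappa_q(\eta)-\varepsilon}\le C\ell^\varepsilon.
\]
So $\Xi$ has drift at most $C$, and predictable quadratic variation at most $Cn_\ell^2\ell^\varepsilon\le Cn_\ell$. By (\ref{decay}) and the choice of $n$, at any $(s,y)$ we have $|f_x|\le C\ell^5$ for the points $x$ of all blocks but one. Since $M$ has jumps of size at most $k$, the jumps of $\Xi$ are bounded by $2$ for small $\ell$.

Bernstein's inequality \cite{DZ01} says that a martingale starting at $0$, with jumps bounded by $2$ and predictable quadratic variation at most $v$, exceeds $u$ with probability at most $\exp(-u^2/(2v+4u))$. Hence
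\[
\PP(\Xi_{t\wedge\tau'}\ge n_\ell)\le\exp(-c\,\ell^{-\varepsilon}).
\]

Both error probabilities are summable over $J$ and $\ell$, so the Borel--Cantelli lemma applies. Let $x\in I$ satisfy $X(t,x)\in\operatorname{int}K$, and let $J\ni x$. For small $\ell$ the supposition above holds, by Lemma~\ref{L.leb} and the continuity of $X_t$. Thus all $\sigma_i\le t$, while $\Xi_t<n_\ell$. Consequently $|Y_{x_i}(t)|>h/2$ for some $i$, and so $\omega(X_t;x_i,L\ell)\ge\ell^\eta/4$. By (\ref{mono}) this gives (\ref{near}) at $x$, for arbitrarily small $\ell$. Letting $\eta\uparrow\eb$, so that $\kappa\downarrow0$, we get $H_\infty(t,x)\le H(t,x)\le\eb$. Exhausting $O$ and $\R$ by countably many $K$ and $I$ completes the proof.\hfill$\square$

\section{The dichotomy: proof of Theorem~\ref{T2}}\label{S6}

Let $B\subset\R^d$ be a closed ball with rational center and radius, and let $\Gamma=\{t\}\times B$. Here $D=d=\kappa(\ec)$. The integrability in part (b) follows from Lemma~\ref{L.norm}. For the continuity in part (a), let $0<\eta<\ec$. The argument of Section~\ref{S3} for $\omega_\infty$ produces only finitely many marked balls. So $\omega_\infty(X_t;x,\rho)=O(\rho^\eta)$ uniformly in $x\in B$. As $\eta<1$, this is Campanato's criterion for local H\"older continuity of order $\eta$.

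We turn to the negative statements. Use the hits of Section~\ref{S4} with $\eta=\ec$, an arbitrary integer $A\ge1$, and the scales $\ell_j:=2^{-j/\alpha}$. For each $j$, cover $B$ by at most $C\ell_j^{-d}$ balls $B_{\ell_j}(x_i)$ with centers in $B$, and put $z_i:=(t,x_i)$. The sets $C_{\ell_j}(z_i)$ for different $j$ lie in disjoint time intervals. Since $(1+\beta)(d+\ec)=\alpha$ and the noise is stable,
\[
\pi\bigl(u,\{|r|\ge A\ell_j^{d+\ec}\}\bigr)=c\,|g(u)|^{1+\beta}A^{-1-\beta}\ell_j^{-\alpha}.
\]
Let $\Sigma_j$ be the total compensator of the atoms that are hits for some $\cB_{\ell_j}(z_i)$. By Lemma~\ref{L.ready}, applied with $z_0=(t,y)$, we have on $\{\tau=\infty\}$
\[
\Sigma_j\ge c_{A,K}\,\bigl|\{y\in B:X(t,y)\in K'\}\bigr|-e_j,
\]
where $e_j\to0$ in probability. Passing to a subsequence, we see that $\sum_j\Sigma_j=\infty$ a.s.\ on the event that $\tau=\infty$ and this Lebesgue measure is positive. On that event there are infinitely many hits. There are finitely many at each scale, so they occur at infinitely many scales.

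By (\ref{fail}), $\sum_j\sum_i\PP(F_{\ell_j}(z_i))\le C\sum_j\ell_j^{\varepsilon_1}<\infty$. Hence (\ref{G1}) holds for some $z_i$ at infinitely many scales. Now let $A\to\infty$, and exhaust $O=\{g\ne0\}$ by sets $K'$. We conclude that a.s.
\begin{equation}\label{border}
\limsup_{\rho\downarrow0}\ \rho^{-\ec}\sup_{x\in B}\omega(X_t;x,\rho)=\infty
\end{equation}
whenever $g(X_t)$ does not vanish a.e.\ on $B$. Each $U$ as in the theorem contains such a ball $B$. If $\ec>0$ and $X_t$ were H\"older continuous of order $\ec$ on $U$, we would have $\omega(X_t;x,\rho)\le C\rho^{\ec}$ on $B$ for small $\rho$. If $\ec\le0$ and $X_t\in L^{a_{\mathrm c}}_{\mathrm{loc}}(U)$, H\"older's inequality would give the same bound, since $-d/a_{\mathrm c}=\ec$. Both contradict (\ref{border}).\hfill$\square$

\section{Critical growth: proof of Theorem~\ref{T3}}\label{S7}

Here (A1) holds with $G=C(1+|g|^{1+\beta})$, so everything before Lemma~\ref{L.hi} is available. The assumption on $g$ gives $|u|^{1+\alpha/d}\le CG(u)$. Hence $|X|^{1+\alpha/d}$ is locally integrable. We show that a single jump contradicts this.

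Suppose that $X$ is not trivial. Then $N\ne0$ with positive probability. Choose $Q'\Subset Q_0$, $\varepsilon\in(0,1)$ and $k$ such that the first atom $(\sigma,y_\sigma,r)$ of $N$ in $Q'\times\{|r|\ge\varepsilon\}$ satisfies $\PP(F)>0$, where $F:=\{\sigma<T,\ \tau=\infty\}$. Let $Z:=Z^1$ and $\xi:=\one_{\{s>\sigma\}}$. Take a non-zero $\chi\in C_c^\infty(B_1(0))$ with $0\le\chi\le1$, and put $\chi_{v,y}:=\chi(v^{-1/\alpha}(\cdot-y))$. As in (\ref{split}), on $F$ and for small $v$,
\[
\langle X_{\sigma+v},\chi_{v,y_\sigma}\rangle=r\langle p_1,\chi\rangle+\langle R_{\sigma+v},\chi_{v,y_\sigma}\rangle+\langle Z^\xi_{\sigma+v},\chi_{v,y_\sigma}\rangle+\langle Z_{\sigma-},S_v\chi_{v,y_\sigma}\rangle.
\]

We claim that the last three terms tend to zero in probability on $F$ as $v\downarrow0$. The first of them is $O(v^{d/\alpha})$. By Lemma~\ref{L.mom}, the $q$-th moment of the second is at most $C\,\E\int_\sigma^{\sigma+v}\!\int\Theta$, which tends to zero. For the third, let $1+\beta<q<1+\alpha/d$. The compensation formula and H\"older's inequality give
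\[
\E\bigl[1\wedge|\langle Z_{\sigma-},S_v\chi_{v,y_\sigma}\rangle|;F\bigr]\le C_\varepsilon\,\E\iint\Theta(s,y)\bigl(1\wedge v^{d(1-1/q)/\alpha}\|Z_s\|_q\bigr).
\]
This tends to zero by dominated convergence, since $Z_s\in L^q$ for a.e.\ $s$.

Let $J_v$ be the indicator of the event $|\langle X_{\sigma+v},\chi_{v,y_\sigma}\rangle|\ge\varepsilon\langle p_1,\chi\rangle/2$. We have shown that $\E[1-J_v;F]\to0$. Hence $(\log\delta^{-1})^{-1}\int_\delta^1J_v\,\dd v/v\to1$ in probability on $F$ as $\delta\downarrow0$. In particular, $\int_0^1J_v\,\dd v/v=\infty$ a.s.\ on $F$. But for a.e.\ $v$, H\"older's inequality gives
\[
\int_{B_{v^{1/\alpha}}(y_\sigma)}\dd y\,|X_{\sigma+v}(y)|^{1+\alpha/d}\ge c\,J_v/v.
\]
So on $F$ the function $|X|^{1+\alpha/d}$ is not integrable near $(\sigma,y_\sigma)$. This contradiction proves the theorem.\hfill$\square$

{\small
\begin{thebibliography}{FMW11}

\bibitem[Bal14]{Bal14} P.~Balan\c{c}a. Fine regularity of L\'evy processes and linear (multi)fractional stable motion. \emph{Electron. J. Probab.}, 19, 2014.

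\bibitem[BF83]{BF83} H.~Brezis and A.~Friedman. Nonlinear parabolic equations involving measures as initial conditions. \emph{J. Math. Pures Appl.}, 62:73--97, 1983.

\bibitem[BM16]{BM16} P.~Balan\c{c}a and L.~Mytnik. Singularities of stable super-Brownian motion. arXiv:1608.00792, 2016.

\bibitem[BV06]{BV06} V.~Beresnevich and S.~Velani. A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures. \emph{Ann. of Math.}, 164:971--992, 2006.

\bibitem[CDH19]{CDH19} C.~Chong, R.C.~Dalang, and T.~Humeau. Path properties of the solution to the stochastic heat equation with L\'evy noise. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 7:123--168, 2019.

\bibitem[CZ61]{CZ61} A.P.~Calder\'on and A.~Zygmund. Local properties of solutions of elliptic partial differential equations. \emph{Studia Math.}, 20:171--225, 1961.

\bibitem[DJ12]{DJ12} A.~Durand and S.~Jaffard. Multifractal analysis of L\'evy fields. \emph{Probab. Theory Related Fields}, 153:45--96, 2012.

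\bibitem[DZ01]{DZ01} K.~Dzhaparidze and J.H.~van Zanten. On Bernstein-type inequalities for martingales. \emph{Stochastic Process. Appl.}, 93:109--117, 2001.

\bibitem[FMW10]{FMW10} K.~Fleischmann, L.~Mytnik, and V.~Wachtel. Optimal local H\"older index for density states of superprocesses with $(1+\beta)$-branching mechanism. \emph{Ann. Probab.}, 38:1180--1220, 2010.

\bibitem[FMW11]{FMW11} K.~Fleischmann, L.~Mytnik, and V.~Wachtel. H\"older index at a given point for density states of super-$\alpha$-stable motion of index $1+\beta$. \emph{J. Theoret. Probab.}, 24:66--92, 2011.

\bibitem[Jaf99]{Jaf99} S.~Jaffard. The multifractal nature of L\'evy processes. \emph{Probab. Theory Related Fields}, 114:207--227, 1999.

\bibitem[Jaf04]{Jaf04} S.~Jaffard. Wavelet techniques in multifractal analysis. \emph{Proc. Symp. Pure Math.}, 72(2):91--151, 2004.

\bibitem[KPX00]{KPX00} D.~Khoshnevisan, Y.~Peres, and Y.~Xiao. Limsup random fractals. \emph{Electron. J. Probab.}, 5, 2000.

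\bibitem[Mey98]{Mey98} Y.~Meyer. \emph{Wavelets, Vibrations and Scalings}. CRM Monograph Series 9, Amer. Math. Soc., 1998.

\bibitem[MP03]{MP03} L.~Mytnik and E.~Perkins. Regularity and irregularity of $(1+\beta)$-stable super-Brownian motion. \emph{Ann. Probab.}, 31:1413--1440, 2003.

\bibitem[MR14]{MR14} C.~Marinelli and M.~R\"ockner. On maximal inequalities for purely discontinuous martingales in infinite dimensions. In \emph{S\'eminaire de Probabilit\'es XLVI}, pages 293--315. Springer, 2014.

\bibitem[MW15]{MW15} L.~Mytnik and V.~Wachtel. Multifractal analysis of superprocesses with stable branching in dimension one. \emph{Ann. Probab.}, 43:2763--2809, 2015.

\bibitem[Myt02]{Myt02} L.~Mytnik. Stochastic partial differential equation driven by stable noise. \emph{Probab. Theory Related Fields}, 123:157--201, 2002.

\bibitem[SLB98]{SLB98} E.~Saint Loubert Bi\'e. \'Etude d'une EDPS conduite par un bruit poissonnien. \emph{Probab. Theory Related Fields}, 111:287--321, 1998.

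\bibitem[Yan18]{Yan18} X.~Yang. Multifractality of jump diffusion processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 54:2042--2074, 2018.

\bibitem[YZ17]{YZ17} X.~Yang and X.~Zhou. Pathwise uniqueness for an SPDE with H\"older continuous coefficient driven by $\alpha$-stable noise. \emph{Electron. J. Probab.}, 22, 2017.

\end{thebibliography}
}

\end{document}
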